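\documentclass{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qrank}{\mathop{\mbox{\upshape$\Q$-rank}}}
\newcommand{\Rrank}{\mathop{\mbox{\upshape$\R$-rank}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Divergent orbits of closed subgroups]{Divergent orbits of arbitrary closed subgroups \\ and the $\mathbb{Q}$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

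\begin{abstract}
Let $\Gamma$ be an arithmetic subgroup of a semisimple $\Q$-group $\G$. A split torus with a divergent orbit in $\G_\R/\Gamma$ is known to have dimension at most $\Qrank\G$. We treat all closed subgroups. One that has a divergent orbit must contain a cocompact, undistorted copy of $\Z^k$, and $k\le\Qrank\G$ if the divergence is faster than logarithmic. The rate is sharp: we construct orbits that diverge logarithmically and have $k>\Qrank\G$. For split tori of dimension larger than $\Qrank\G$, we bound the volume of the set of return times from below, with the optimal exponent.
\end{abstract}

\maketitle

\section{Introduction}

Let $\G\subset\SL_N$ be a connected, semisimple $\Q$-group, let $\Gamma$ be a subgroup of finite index in $\G_\Z$, and let $H$ be a closed subgroup of $\G_\R$. An orbit $Hx$ in $\G_\R/\Gamma$ is \emph{divergent} if $hx\to\infty$ as $h\to\infty$ in~$H$. Suppose $T$ is a connected subgroup of an $\R$-split torus that has a divergent orbit. P.~Chatterjee and D.~W.~Morris \cite{CM} proved that $\dim T\le\Qrank\G$ when $\Qrank\G\le2$, and B.~Weiss \cite{W2} proved this in every $\Q$-rank. We determine what becomes of the inequality when $T$ is replaced by an arbitrary closed subgroup. The answer turns out to depend on the speed of divergence.

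\begin{notation}
For $x=g\Gamma$, let $\Delta(x)=-\log\min\{\|gv\| : 0\ne v\in\Z^N\}$. The natural map from $\G_\R/\Gamma$ to the space of unimodular lattices is proper, so $x\to\infty$ if and only if $\Delta(x)\to\infty$. We say that
\begin{itemize}
\item $Hx$ diverges \emph{linearly} if $\Delta(hx)\ge c\log\|h\|-C$ on $H$, for some $c,C>0$,
\item $Hx$ diverges \emph{faster than logarithmically} if $\Delta(hx)/\log\log\|h\|\to\infty$ as $h\to\infty$ in $H$, and
\item an embedding $\gamma\colon\Z^k\to\G_\R$ is \emph{undistorted} if $\log\|\gamma(t)\|\ge c|t|-C$ on $\Z^k$, for some $c,C>0$.
\end{itemize}
\end{notation}

\begin{thm}\label{Main}
Let
\begin{itemize}
\item $\G$ and $\Gamma$ be as above,
\item $H$ be any closed subgroup of $\G_\R$, and
\item $x$ be a point of $\G_\R/\Gamma$ whose $H$-orbit is divergent.
\end{itemize}
Then $H$ contains a cocompact, undistorted copy of $\Z^k$, for some $k\ge0$. We have $k\le\Qrank\G$ in each of the following cases:
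\begin{enumerate}
\item\label{fast} $Hx$ diverges faster than logarithmically;
\item\label{ss} every element of $H$ is semisimple;
\item\label{ranks} $\Qrank\G\le1$, or $\Qrank\G\ge\Rrank\G-1$.
\end{enumerate}
\end{thm}

No connectedness, algebraicity or commutativity is assumed. The theorems of \cite{CM} and \cite{W2} are contained in case~\eqref{ss}. There is also a converse.

\begin{cor}\label{Iff}
If $\G$ is almost $\Q$-simple, then the following are equivalent for a closed subgroup $H$ of $\G_\R$:
\begin{itemize}
\item some $H$-orbit diverges faster than logarithmically;
\item some $H$-orbit diverges linearly;
\item $H$ contains a cocompact, undistorted $\Z^k$ with $k\le\Qrank\G$.
\end{itemize}
In cases \eqref{ss} and \eqref{ranks} of Thm.~\ref{Main}, they are equivalent to the existence of a divergent $H$-orbit.
\end{cor}

For example, this identifies all closed subgroups of $\SL_N(\R)$ that have a divergent orbit in $\SL_N(\R)/\SL_N(\Z)$.

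Neither unipotent groups \cite{M} nor large split tori have divergent orbits, so one would expect $k\le\Qrank\G$ to hold with no further hypothesis. We show that it does not, and that the rate in \ref{Main}\eqref{fast} cannot be lowered.

\begin{thm}\label{Counter}
For every $q\ge2$, there exist an almost $\Q$-simple group $\G$ with
$$\Qrank\G=31q+O(\log q),$$
a closed subgroup $H\cong\R^{32q}$ of $\G_\R$, a point $x\in\G_\R/\G_\Z$, and $c>0$, such that $\Delta(hx)\ge c\log\log\|h\|$ for all large $h\in H$.
\end{thm}

For split tori themselves, the absence of divergent orbits can be made quantitative.

\begin{thm}\label{Volume}
Let $T$ be a connected subgroup of an $\R$-split torus of $\G$, with $n=\dim T>r=\Qrank\G$. For each compact $\mathcal K_0\subset\G_\R/\Gamma$, there are a compact set $\mathcal K$ and $c>0$, such that, for all $x\in\mathcal K_0$, the set $\{t\in T: tx\in\mathcal K\}$
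\begin{itemize}
\item has an unbounded connected component containing the identity, and
\item meets the ball of radius $R$ in volume at least $cR^{n-r}$, for all $R\ge1$.
\end{itemize}
\end{thm}

The exponent $n-r$ is optimal (see \ref{Sharp}).

Earlier work after \cite{W2} mostly concerns tori. N.~Tamam \cite{Ta} constructed divergent orbits when $\dim T\le\Qrank\G$ and $\G$ is almost $\Q$-simple. O.~N.~Solan and Tamam \cite{ST} showed that if $\dim T=\Qrank\G$, then finitely many rational vectors account for the divergence, extending a theorem of G.~Tomanov and Weiss \cite{TW}. (They conjectured a more precise description, which we disprove in \S\ref{EqualitySect}.) For subgroups with semisimple Zariski closure, there are the recurrence theorems for random walks of A.~Eskin and G.~A.~Margulis \cite{EM} and of Y.~Benoist and J.-F.~Quint \cite{BQ}. Those do not cover, for instance, a discrete free group whose Zariski closure has a unipotent radical, so we use a different argument (see \S\ref{LatticeSect}). H.~Zhang and R.~Zhang \cite{ZZ} studied the related question of when one compact set meets every orbit of a reductive subgroup.

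We do not know the least $\Q$-rank in which $k>\Qrank\G$ can occur. In particular, Thm.~\ref{Main} does not settle $\Q$-rank two when the divergence is slow and $H$ has elements that are not semisimple.

\subsection*{Geometric reformulation}
Let $\widetilde X$ be the symmetric space of $\G_\R$, and let $X$ be its quotient by~$\Gamma$. Up to bounded additive and multiplicative errors, $\log\|h\|$ is the distance that $h$ moves a base point of $\widetilde X$, and $\Delta$ is the distance from a base point of~$X$. So Thm.~\ref{Main} says that an $H$-orbit in $\widetilde X$ that maps properly to $X$ is a quasi-flat. Its dimension is at most the $\Q$-rank if its points at distance $R$ from the base point go much farther than $\log R$ into~$X$. By Thm.~\ref{Counter}, a constant multiple of $\log R$ is not enough.

\section{Example: abelian groups in $\Q$-rank $1$}\label{RankOneSect}

We will reduce Thm.~\ref{Main} to the study of homomorphisms of the form
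\begin{equation}\label{au}
h(t)=a(t)u(t),\qquad t\in\R^k,
\end{equation}
where $a$ and $u$ are homomorphisms to $\G_\R$ with commuting images, $a(t)$ is diagonalizable over $\R$, and $u(t)$ is unipotent. Let us see why $h(t)g\Gamma$ cannot tend to infinity with $t$ when $\Qrank\G=1$ and $k\ge2$.

\begin{proof}
Suppose it does. We use the cusp neighborhoods $O_P(\epsilon)$ and vectors $v_P$ of \ref{CuspNot} and~\ref{Cusps} below. For a small $\epsilon_0$, the sets $O_P(\epsilon_0)$ are disjoint. The exterior of a large ball in $\R^k$ is connected, so $t\mapsto h(t)g$ sends it into just one of them. For any $\epsilon<\epsilon_0$, we then have $h(t)g\in O_P(\epsilon)$ for large $t$, with this same~$P$. Hence $h(t)gv_P\to0$.

Let $w\neq0$ be the component of $gv_P$ in some weight space of $a$. Since $k\ge2$, the weight vanishes at some $t\ne0$. Then $s\mapsto u(st)w$ is a nonzero polynomial that tends to~$0$, which is absurd.
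\end{proof}

In higher $\Q$-rank, the proof for tori depends on the convexity of the sets where $\|a(t)v\|$ is small. The factor $u(t)$ destroys convexity, because $u(t)v$ can be short along a thin neighborhood of a hypersurface. The construction in \S\ref{HighSect} takes advantage of this.

\section{Preliminaries}

\begin{notation}\label{CuspNot}
Fix a Euclidean norm on the Lie algebra $\mathfrak g$ of $\G_\R$. For a maximal proper parabolic $\Q$-subgroup $P$, let
\begin{itemize}
\item $\mathfrak u_P$ be the Lie algebra of its unipotent radical,
\item $v_P\in\bigwedge\mathfrak g$ generate the top exterior power of $\mathfrak u_P\cap\mathfrak g_\Z$, and
\item $O_P(\epsilon)$ be the open set of all $g\in\G_\R$, such that $\mathfrak u_P$ is spanned by vectors $Z\in\mathfrak g_\Z$ with $\|(\Ad g)Z\|<\epsilon$.
\end{itemize}
\end{notation}

The following is standard reduction theory (cf.\ \cite[\S3]{TW} and \cite[\S3]{ST}).

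\begin{prop}\label{Cusps}
For all sufficiently small $\epsilon>0$:
\begin{enumerate}
\item $\|gv_P\|<\epsilon$ for $g\in O_P(\epsilon)$;
\item no point lies in more than $\Qrank\G$ of the sets $O_P(\epsilon)$;
\item the complement of $\bigcup_PO_P(\epsilon)$ has compact image in $\G_\R/\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The wedge of an integral basis of $\mathfrak u_P$ is a nonzero integer multiple of $v_P$.

(2) By the Kazhdan--Margulis lemma \cite[Prop.~3.3]{TW}, the vectors $Z\in\mathfrak g_\Z$ with $\|(\Ad g)Z\|<\epsilon$ generate a unipotent subalgebra. It lies in the nilradical $\mathfrak u_0$ of a minimal parabolic $\Q$-subgroup $P_0$. Taking orthogonal complements for the Killing form, we see that $\mathfrak u_P\subset\mathfrak u_0$ implies $P\supset P_0$. There are only $\Qrank\G$ such~$P$.

(3) Write $g=sp\gamma$, where $s$ is in a Siegel set, $p$ is in a fixed finite subset of $\G_\Q$, and $\gamma\in\Gamma$ \cite[\S15]{B}. If $g\Gamma$ is far out, then some simple $\Q$-root is very small on the split component of~$s$. So $\Ad s$ has very small norm on $\mathfrak u_{P'}$, for the corresponding standard $P'$. Thus $g\in O_P(\epsilon)$ for $P=(p\gamma)^{-1}P'p\gamma$.
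\end{proof}

The use of a covering lemma like the next one goes back to \cite{CM} and \cite{W2}.

\begin{lem}\label{Cover}
Let $\Omega$ be a bounded, open neighborhood of $0$ in $\R^n$. Suppose $\partial\Omega$ is covered by a family of open sets, and no point lies in $n$ of them. Then $0$ is in the convex hull of one of these sets.
\end{lem}

\begin{proof}
Suppose not. Pass to a finite subcover, and let $\Phi$ be the map from $\partial\Omega$ to its nerve given by a partition of unity. Define a map $\Psi$ from the nerve to $\R^n$ by sending the barycenter of each simplex to a point of the corresponding intersection, and extending affinely over the barycentric subdivision. Consider a simplex $\sigma_0\subset\dots\subset\sigma_m$ of the subdivision, and a set $V\in\sigma_0$. The image of this simplex is in the convex hull of $V$, and $t\in V$ whenever $\Phi(t)$ is in the interior of the simplex. So $\Psi$ avoids $0$, and $\Psi\Phi$ is homotopic to the inclusion of $\partial\Omega$ in $\R^n\smallsetminus\{0\}$. The nerve has dimension at most $n-2$, so $\Psi$ is null-homotopic. This contradicts $\deg(\mathrm{id},\Omega,0)=1$.
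\end{proof}

Margulis \cite{M} proved that if $u\in\SL_N(\R)$ is unipotent and $\Lambda$ is a unimodular lattice, then $u^n\Lambda$ does not tend to infinity. We need the following consequence.

\begin{lem}\label{Compact}
Let $C$ be a closed subgroup of $\SL_N(\R)$ with a divergent orbit in the space of unimodular lattices. If all eigenvalues of elements of $C$ have modulus~$1$, then $C$ is compact.
\end{lem}

\begin{proof}
By the Jordan decomposition and Margulis's theorem, every cyclic subgroup of $C$ is bounded. So the trace form is negative definite on the Lie algebra of~$C$. Hence $C^\circ$ is the product of a compact semisimple group and an abelian group that is diagonalizable with eigenvalues of modulus~$1$. Thus $C^\circ$ is compact, and is therefore a real algebraic group. Chevalley's theorem gives a proper linear representation of its normalizer with kernel~$C^\circ$. The image of $C$ is a discrete torsion group. It is virtually abelian by the Jordan--Schur theorem, hence bounded, hence finite.
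\end{proof}

\section{Bounded sequences of lattices}\label{LatticeSect}

We now show that a nonamenable group can move a lattice forever without making it degenerate. As in \cite{M}, the point is that the subspaces requiring attention at any moment form a flag.

\begin{notation}
Let $H$ be a subgroup of $\SL_N(\R)$, with Zariski closure~$\mathbf L$. In this section, we assume that $\mathbf L$ is connected, its radical $\mathbf U$ is unipotent, and $(\mathbf L/\mathbf U)_\R$ is not compact. Let
\begin{itemize}
\item $\mathbf S_1,\dots,\mathbf S_m$ be the noncompact $\R$-simple factors of a Levi subgroup,
\item $\pi_i\colon\mathbf L\to\Ad\mathbf S_i$ be the projection,
\item $\mathbf L_1$ be the normal closure of $\mathbf S_1\cdots\mathbf S_m$ in $\mathbf L$,
\item $V=\bigoplus_i\bigwedge^i\R^N$, with its Euclidean norm,
\item $V_0$ be the space of $\mathbf L_1$-fixed vectors, and $V'=V/V_0\ne0$,
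\item $\rho\colon H\to\GL(V_0)$ be the restriction, and
\item $H_O=\rho^{-1}(O)$, for each neighborhood $O$ of $1$ in $\GL(V_0)$.
\end{itemize}
The group $\mathbf L_1$ fixes no nonzero vector of $V'$. Indeed, if it fixes $v+V_0$, then $l\mapsto lv-v$ is a homomorphism from the perfect group $\mathbf L_1$ to a vector group, so $v\in V_0$.
\end{notation}

\begin{lem}\label{Unbounded}
For each $O$, there is a sequence $f_n\in H_O$, such that $\pi_i(f_n)\to\infty$ for all~$i$.
\end{lem}

\begin{proof}
First fix $i$. The Zariski dense subgroup $\pi_i(H)$ of $(\Ad\mathbf S_i)_\R$ either is discrete or has open closure. It therefore contains a discrete free group of rank two: use \cite{Ti} in the first case, and the openness of the ping-pong condition in the second. Lift this to a free subgroup $E$ of~$H$.

On each composition factor of $V_0$, the group $\mathbf L_\R$ acts through the compact group $(\mathbf L/\mathbf L_1\mathbf U)_\R$. So $\rho(H)$ is block triangular with orthogonal diagonal blocks, in a suitable basis. It follows that $\|\rho(f)^{\pm1}\|\le Cn^d$ when $f\in E$ has word length $n\geq1$, where $d=\dim V_0$. There are at least $3^n$ such words, whereas the ball of radius $Cn^d$ in $\operatorname{End}V_0$ is covered by polynomially many sets of diameter $\epsilon/(Cn^d)$. If $\rho(f)$ and $\rho(f')$ are in the same set, then $\|\rho(f^{-1}f')-1\|\le\epsilon$. Hence $E\cap H_O$ is infinite, so $\pi_i(H_O)$ is unbounded.

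Now choose $O'$ with $O'O'\subset O$. By induction, there is a sequence $f_n\in H_{O'}$ that tends to infinity under $\pi_1,\dots,\pi_{i-1}$. If $\pi_i(f_n)$ is unbounded, pass to a subsequence. Otherwise, choose $f_n'\in H_{O'}$ with $\pi_i(f'_n)\to\infty$, and use $f_{p(n)}f'_n$, where $p(n)$ increases quickly.
\end{proof}

\begin{lem}\label{Expand}
Given $O$, nonzero vectors $w_1,\dots,w_\ell\in V'$, and $B>0$, there is $f\in H_O$, such that $\|fw_j\|>B$ for all~$j$.
\end{lem}

\begin{proof}
By the descending chain condition, $H_{O'}$ has the same Zariski closure $\mathbf Y$ for all sufficiently small~$O'$. Continuity of multiplication, inversion and conjugation in $\GL(V_0)$ shows that $\mathbf Y$ is a group normalized by $H$, hence by~$\mathbf L$. By Lem.~\ref{Unbounded}, $\pi_i(\mathbf Y)$ is infinite, so $\mathbf S_i\subset\mathbf{YU}$. The image of $\mathbf S_i$ in $\mathbf L/\mathbf Y$ is then unipotent, hence trivial. Thus $\mathbf L_1\subset\mathbf Y^\circ$.

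Fix a small $O'$ with $O'O'\subset O$, and take $f_n\in H_{O'}$ as in Lem.~\ref{Unbounded}. We may assume $f_n\in\mathbf Y^\circ$. (Start with a smaller neighborhood, pass to a subsequence in one coset of $\mathbf Y^\circ$, and multiply by $f_1^{-1}$.) Let $W_j$ be the span of $(\mathbf Y^\circ)_\R\, w_j$, and let $W$ be an irreducible submodule of it. The action on $W$ factors through the semisimple group $\mathbf Y^\circ/(\mathbf U\cap\mathbf Y^\circ)$. Since $\mathbf L_1$ acts nontrivially, so does some $\mathbf S_i$. Then $\pi_i|_{\mathbf Y^\circ}$ factors through the image of $\mathbf Y^\circ$ in $\SL(W)$. Therefore $\|f_n|_{W_j}\|\to\infty$.

Along a subsequence, $f_n|_{W_j}/\|f_n|_{W_j}\|$ converges to a nonzero map $p_j$, for each~$j$. The set of $y\in\mathbf Y^\circ$ with $p_j(yw_j)\ne0$ for all $j$ is nonempty and Zariski open in $\mathbf Y$, so it contains some $y\in H_{O'}$. Take $f=f_ny$, with $n$ large.
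\end{proof}

\begin{prop}\label{Walk}
For every unimodular lattice $\Lambda$ in $\R^N$, there is a sequence $h_n\in H$, such that $\|h_n\|\to\infty$ and $\{h_n\Lambda\}$ is precompact.
\end{prop}

\begin{proof}
Let $\Omega$ be a precompact, open neighborhood of $1$ in the closure of $\rho(H)$. Given $g\in\overline\Omega$ and unit vectors $w_1,\dots,w_N\in V'$, there is $f\in H$ with
\begin{equation}\label{Move}
\rho(f)g\in\Omega\qquad\text{and}\qquad\|fw_j\|>2\ \text{ for all }j.
\end{equation}
To see this, choose $f_0\in H$ with $\rho(f_0)g\in\Omega$, and apply Lem.~\ref{Expand} to the vectors $f_0w_j$. The conditions are open, so, by compactness, $f$ can always be taken from a fixed finite set~$F$.

For $v\in V$, let $v_0$ be its orthogonal projection to $V_0$, and let $v'$ be its image in~$V'$. Fix $B\ge1$, such that $\|g^{-1}\|\,\|f\|\le B$ for $g\in\Omega$ and $f\in F$ (with $f$ acting on $V$). For $g\in\Omega$, put
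$$\|v\|_g=\|g^{-1}v_0\|+B\|v'\|.$$
We have $\|(fv)_0-\rho(f)v_0\|\le\|f\|\,\|v'\|$. So, if $f\in F$ and $g,\rho(f)g\in\Omega$, then
\begin{equation}\label{Monotone}
\|fv'\|\ge2\|v'\|\quad\Longrightarrow\quad\|fv\|_{\rho(f)g}\ge\|v\|_g.
\end{equation}
Fix $c>0$, such that $\log\|v\|_g$ and $\log\|fv\|$ are within $c$ of $\log\|v\|$, for all $g\in\Omega$, $f\in F$, and $v\ne0$.

For a $\Lambda$-rational subspace $W$, let $v_W$ be the wedge of a basis of $W\cap\Lambda$. When $\rho(h)\in\Omega$, define
$$\psi_h(W)=\log\|hv_W\|_{\rho(h)}+A\,(\dim W)(N-\dim W).$$
Call $h$ \emph{safe} if $\rho(h)\in\Omega$ and $\psi_h(W)\ge-c$ for all~$W$. This inequality is automatic for $W=0$ and $W=\R^N$. We choose $A\ge5c$ large enough that $h=1$ is safe.

Suppose $h$ is safe. Call a proper, nonzero $W$ \emph{critical} if $\psi_h(W)<2c$. We have
$$\|hv_{W_1\cap W_2}\|\,\|hv_{W_1+W_2}\|\le\|hv_{W_1}\|\,\|hv_{W_2}\|$$
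by \cite[Lem.~5.6]{EMM}. So, if $W_1$ and $W_2$ were critical, and neither contained the other, we would obtain
$$\psi_h(W_1\cap W_2)+\psi_h(W_1+W_2)\le\psi_h(W_1)+\psi_h(W_2)+4c-2A<-2c,$$
contrary to safety. Hence at most $N-1$ subspaces are critical.

Fix a nonzero $w\in V'$, independent of $h$. By \eqref{Move}, some $f\in F$ with $\rho(fh)\in\Omega$ at least doubles the length of $hw$, and of $(hv_W)'$ for every critical~$W$. If $W$ is critical, then $\psi_{fh}(W)\ge\psi_h(W)$, by \eqref{Monotone}. For the other proper, nonzero $W$, we have $\psi_{fh}(W)\ge\psi_h(W)-3c\ge-c$. So $fh$ is safe.

Iterating, we obtain safe elements $h_n$ with $\|h_nw\|\ge2^n\|w\|$. The lattices $h_n\Lambda$ have no short vectors, so Mahler's criterion applies.
\end{proof}

\section{Proof of the Main Theorem}

We begin with tori.

\begin{proof}[Proof of Thm.~\ref{Volume}]
Choose the norm on $\mathfrak g$ so that $T$ acts by symmetric operators. Take $\epsilon$ as in Prop.~\ref{Cusps}, and so small that $\|gv_P\|\ge\epsilon$ for all $P$ whenever $g\Gamma\in\mathcal K_0$. Let $\mathcal K_1$ be the compact set in \ref{Cusps}(3). For $x=g\Gamma\in\mathcal K_0$, the closed subset
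$$Z=\{t\in\mathfrak t:\exp(t)x\in\mathcal K_1\}$$
of the Lie algebra of $T$ contains~$0$. Its complement is covered, with multiplicity at most $r$, by the open sets $V_P=\{t:\exp(t)g\in O_P(\epsilon)\}$. The function $\|\exp(t)gv_P\|^2$ is convex, so \ref{Cusps}(1) shows that $0$ is not in the convex hull of~$V_P$. By Lem.~\ref{Cover}, $Z$ meets the boundary of every bounded, open neighborhood of $0$ in every subspace of dimension greater than~$r$.

A bounded component of a closed subset of $\R^n$ has a bounded, open neighborhood whose boundary misses that subset. So the component of $0$ in $Z$ is unbounded.

Let $\mathcal K=\{\exp(t)y:|t|\le1,\ y\in\mathcal K_1\}$. In the sphere of radius $s\ge1$, every great $r$-sphere meets $Z$. So $\exp(t)x\in\mathcal K$ on a proportion at least $c's^{-r}$ of each great $r$-sphere. Averaging over rotations gives the same proportion in the whole sphere. Now integrate over $s$, noting that $\exp(t)x\in\mathcal K$ for all $|t|\le1$.
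\end{proof}

\begin{proof}[Proof of Thm.~\ref{Main}]
After passing to a subgroup of finite index, we may assume that the Zariski closure $\mathbf M$ of $H$ is connected. Let $C$ be the closure of $[H,H]$. It has a divergent orbit, and its Zariski closure $[\mathbf M,\mathbf M]$ is connected, with unipotent radical. By Prop.~\ref{Walk}, the semisimple quotient of $[\mathbf M,\mathbf M]$ is compact. So all eigenvalues of elements of $C$ have modulus $1$, and $C$ is compact by Lem.~\ref{Compact}.

Compact linear groups are real algebraic, so $C=[\mathbf M,\mathbf M]_\R$, and this group is semisimple. Therefore $(\mathbf M_\R)^\circ=C^\circ Z$, where $Z$ is the identity component of the center. Since $C\subset H$, we see that $H\cap Z$ is cocompact in~$H$. As a closed subgroup of a connected abelian Lie group, $H\cap Z$ contains a discrete, cocompact subgroup $\gamma(\Z^k)\cong\Z^k$.

The real Jordan decomposition writes $\gamma(t)=e(t)a(t)u(t)$, where the elliptic, hyperbolic and unipotent parts are commuting homomorphisms to~$\G_\R$. Using logarithms, extend $a$ and $u$ to $\R^k$, and define $h$ by \eqref{au}. Then $h(t)\gamma(\lfloor t\rfloor)^{-1}$ is bounded, so $h(t)x\to\infty$ as $t\to\infty$. Margulis's theorem implies that $a$ is injective. Since
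\begin{equation}\label{LogError}
\log\|u(t)^{\pm1}\|=O\bigl(\log(2+|t|)\bigr),
\end{equation}
we conclude that $\gamma$ is undistorted.

Suppose now that $k>\Qrank\G$. By Thm.~\ref{Volume} (or \cite{W2}), there is a sequence $t_n\to\infty$, such that $a(t_n)x$ is bounded.

\medskip\noindent\emph{Case \ref{fast}.} From \eqref{LogError}, we have $\Delta(h(t_n)x)=O(\log|t_n|)$. Since $\gamma$ is undistorted, the divergence is not faster than logarithmic.

\medskip\noindent\emph{Case \ref{ss}.} Here $u$ is trivial, so $h(t_n)x$ is bounded. This is a contradiction.

\medskip\noindent\emph{Case \ref{ranks}.} If $\Qrank\G=0$, then $\G_\R/\Gamma$ is compact, so $k=0$. If $\Qrank\G=1$, then \S\ref{RankOneSect} applies. If $\Qrank\G\ge\Rrank\G-1$, then $a(\R^k)$ is open in a maximal $\R$-split torus. The centralizer of this torus has no nontrivial real unipotent elements, so $u$ is trivial, as in Case~\ref{ss}.
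\end{proof}

\begin{proof}[Proof of Cor.~\ref{Iff}]
In view of Thm.~\ref{Main}, it suffices to find a linearly divergent orbit when $H$ contains a cocompact, undistorted $\Z^k$ with $k\le\Qrank\G$. Define $a$ and $u$ as above. By \eqref{LogError}, $a$ is injective, and we need only find a linearly divergent orbit of $a(\R^k)$. Let $\mathfrak s\subset\mathfrak d$ be the Lie algebras of a maximal $\Q$-split torus $\mathbf S$ and a maximal $\R$-split torus. Conjugate the Lie algebra $\mathfrak a$ of $a(\R^k)$ into $\mathfrak d$, in such a way that the Killing-orthogonal projection $p\colon\mathfrak a\to\mathfrak s$ has maximal rank.

An argument of Tamam \cite[\S2]{Ta} shows that $p$ is injective. If not, take a nonzero $z\in\ker p$, and a nonzero $y\in\mathfrak s$ orthogonal to $p(\mathfrak a)$. Since $\G$ is almost $\Q$-simple, $y$ has a nonzero component in every simple ideal of~$\mathfrak g$. An irreducible root system is not contained in a union of two hyperplanes, so some $\R$-root $\beta$ is nonzero on both $y$ and~$z$. The reflection in $\beta$ fixes $\mathfrak a\cap\ker\beta$, which projects onto $p(\mathfrak a)$, and it sends $z$ to a vector that is not orthogonal to~$y$. So it increases the rank.

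For the maximal parabolic $\Q$-subgroups $P\supset\mathbf S$, the vectors $v_P$ are eigenvectors of~$\mathfrak d$. Their weights vanish on $\mathfrak s^\perp$, span $\mathfrak s^*$, and occur in opposite pairs. Hence $\min_P\|a(t)v_P\|\le Ce^{-c|t|}$. On the other hand, Minkowski reduction gives $\|gv\|\ge c'e^{-C'\Delta(g\Gamma)}$ for all nonzero integral $v\in\bigwedge\mathfrak{gl}_N$. So the orbit of the identity coset diverges linearly.
\end{proof}

\begin{rem}\label{Sharp}
If $\mathfrak s\subset\mathfrak t\subset\mathfrak d$, then the same vectors show that $\{t\in\mathfrak t:\exp(t)\Gamma\in\mathcal K\}$ is within a bounded distance of $\mathfrak t\cap\mathfrak s^\perp$, for every compact~$\mathcal K$. So the exponent in Thm.~\ref{Volume} is optimal, for every $\G$ and every $n$ with $r<n\le\Rrank\G$.
\end{rem}

\section{Counterexamples in higher $\Q$-rank}\label{HighSect}

We prove Thm.~\ref{Counter} by letting $\R^k$ act on a product of fewer than $k$ Hilbert modular quotients, each of $\Q$-rank one. For every large $t$, at least one factor must be far out in its cusp. Diagonal actions need two factors to take care of a plane in~$\R^k$. However, over a long range of scales, a single factor takes care of all of the plane except for a segment and four rays. A few unipotent factors can then deal with the rays of many planes at once.

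\begin{notation}
Let $K$ be a totally real field of degree $d$, with ring of integers~$\mathcal O$. Write $\xi_1,\dots,\xi_d$ for the real conjugates of $\xi$, and embed $\SL_2(K)$ in $G_K=\SL_2(\R)^d$. We use sup norms in this section, and $\|g\|$ is the largest operator norm of a component of $g\in G_K$. Let
$$\delta(g)=\inf_{0\ne\xi\in\mathcal O^2}\ \sum_{i=1}^d\log\|g_i\xi_i\|.$$
After multiplying $\xi$ by a suitable unit, we see that the lattice $g\mathcal O^2$ has a nonzero vector of length $O(e^{\delta(g)/d})$.
\end{notation}

The next lemma lets one point imitate a sequence of model points. It is a quantitative form of Khintchine's method of constructing singular vectors (cf.\ \cite{W1}).

\begin{lem}\label{Imitate}
Let $(y_n)$ be a bounded sequence in $G_K$, and let $m_n$ be positive integers with $m_{n+1}\ge2m_n$ for large~$n$. There is $g\in G_K$, such that, for all large $n$,
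$$\delta(hg)\le\delta(hy_n)+4d\log m_n+O(1)\qquad\text{whenever }\|h\|^2\le m_{n+1}.$$
\end{lem}

\begin{proof}
Each element of a compact subset of $\SL_2(\R)$ is a product of four elementary matrices (lower, upper, lower, upper) with bounded entries. Also, $m^{-1}\mathcal O$ is $O(1/m)$-dense in~$\R^d$. So each point of a compact subset of $G_K$ is within $O(1/m)$ of some $\gamma\in\SL_2(K)$, such that $m^4\gamma$ is integral.

Start with $g_{n_0}=1$, and successively choose $g_n=y_n\gamma_n$, such that $m_n^4\gamma_n$ is integral and $\|g_n-g_{n-1}\|=O(1/m_n)$. If $n_0$ is large, then all $g_n$ remain within $1$ of the identity, so the constants are uniform. The limit $g$ satisfies $\|g-g_n\|=O(1/m_{n+1})$. Hence $hgg_n^{-1}h^{-1}$ is bounded when $\|h\|^2\le m_{n+1}$, so $\delta(hg)\le\delta(hy_n\gamma_n)+O(1)$. Finally, testing with the integral vectors $m_n^4\gamma_n^{-1}\xi$ gives $\delta(hy_n\gamma_n)\le\delta(hy_n)+4d\log m_n$.
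\end{proof}

Here is the model that leaves only a segment and four rays.

\begin{lem}\label{Cubic}
Let $K_0$ be a totally real cubic field. Let $a(X,Y)\in G_{K_0}$ have components $\operatorname{diag}(e^{s/2},e^{-s/2})$, for $s=X$, $Y$, and $X+Y$. There are a constant $C_0$ and a bounded family $y_D\in G_{K_0}$, defined for large $D$, with the following property. If $0\le w<D$ and $\delta(a(X,Y)y_D)\ge C_0-w$, then, with $Z=\max(|X|,|Y|)$:
\begin{enumerate}
\item $Z\le|X-Y|+w$, and
\item if $Z>2D$, then $\min(|X|,|Y|)$ is within $w$ of $D$.
\end{enumerate}
\end{lem}

\begin{proof}
By Dirichlet's theorem, there is a unit $\omega$ with $(\log|\omega_i|)_i=(-D,D,0)+O(1)$. Let the components of $y_D$ be
$$\begin{pmatrix}1&-\omega_1\\-\omega_1&1\end{pmatrix},\qquad
\begin{pmatrix}1&-\omega_2^{-1}\\-\omega_2^{-1}&1\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&1\end{pmatrix},$$
rescaled to have determinant~$1$. For $\xi=(1,0)$, $(0,1)$, $(1,\omega)$, and $(\omega,1)$, the sum that defines $\delta(a(X,Y)y_D)$ is, up to a bounded error,
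\begin{align*}
f_1&=\max(X,-D)+\max(Y,-D), & f_3&=\max(X,-Y)+D,\\
f_2&=\max(-X,-D)+\max(-Y,-D), & f_4&=\max(-X,Y)+D.
\end{align*}
(For example, the three terms for $(1,\omega)$ are $X/2$, $D-Y/2$, and $|X+Y|/2$.) So, for a suitable $C_0$, the hypothesis implies that every $f_i$ is at least $-w$.

The maps $(X,Y)\mapsto(Y,X)$ and $(X,Y)\mapsto(-X,-Y)$ permute the $f_i$, so we may assume $X\ge|Y|$. If $X\le D$, then $f_2\ge-w$ says $X+Y\le w$, which gives~(1). If $X>D$, then $f_2\ge-w$ says $Y\le w-D<0$, which also gives~(1). If $X>2D$, then, in addition, $f_4\ge-w$ says $Y\ge-w-D$. This gives~(2).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Counter}]
Let $k=32q$. Group the coordinates of $t\in\R^k$ into $16$ \emph{blocks}, indexed by $\Z/16$, each consisting of $q$ \emph{planes} with coordinates $(X,Y)$. Let $K$ be a totally real field of degree $d=2k$, and assign two of its real places, labeled $+$ and $-$, to each coordinate.

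The function $3\theta^{11}-2\theta^{16}-1$ vanishes at $\theta=1$, where its derivative is~$1$. So we may fix $\theta>1$, independent of $q$, at which its value $\kappa$ is positive. Let $M$ be the least positive integer with
\begin{equation}\label{ChooseM}
\theta^M\ge16\,d\,\theta^{16}/\kappa .
\end{equation}
Then $M=O(\log q)$. From now on, implied constants may depend on~$q$. Put $R_j=\exp(\theta^j)$, and note that $R_{j+1}/R_j\to\infty$. All indices below are large.

\medskip\noindent\emph{Step 1. The factors.} Each factor will be a copy of $G_{K_0}$ or $G_K$, with a homomorphism $h$ from $\R^k$ to it, and a bounded sequence of models~$y$. Each model is \emph{installed} at an integer $i$, and \emph{replaced} at the integer $i'$ where the next one is installed. We obtain a point $g$ of the factor from Lem.~\ref{Imitate}, using $m=\lceil e^{2R_i}\rceil$ when $h$ is diagonal, and $m=\lceil(1+R_i)^2\rceil$ when $h$ is unipotent. For the homomorphisms below and $|t|\le R_{i'}$, this gives
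\begin{equation}\label{Loss}
\delta(h(t)g)\le\delta(h(t)y)+
\begin{cases}O(R_i)&\text{if $h$ is diagonal},\\ 8d\,\theta^i+O(1)&\text{if $h$ is unipotent}.\end{cases}
\end{equation}

A \emph{linear factor} is a copy of $G_K$ in which $h(t)$ is $\operatorname{diag}(e^{s/2},e^{-s/2})$ at both places assigned to each coordinate~$s$. For any linear form $\ell$ on $\R^k$ with coefficients in $\{0,\pm1\}$, there is a \emph{model for $\ell$}, satisfying $\delta(h(t)y)\le-|\ell(t)|$. Namely, take each component of $y$ to be the identity or a quarter turn, as appropriate, and test with $\xi=(1,0)$ and $(0,1)$.

We use four kinds of factors.
\begin{itemize}
\item[(A)] For each of the $16q$ planes, take a copy of $G_{K_0}$ with $h(t)=a(X,Y)$. At each $n$ that is congruent to the index of its block, install $y_D$ with $D=R_{n+11}$. This model is replaced at $n+16$.
\item[(B)] Take $13$ sets of $q$ linear factors. For each $n$, install at $n-1$, in set number $n\bmod13$, the models for the forms $X-Y$ of the $q$ planes of block $n\bmod16$. They are replaced at $n+12$.
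\item[(C)] Take $2$ sets of $q$ linear factors. For each $n$, install at $n-1$, in set number $n\bmod2$, the models for the forms $X+Y$ of the $q$ planes of block $n\bmod16$. They are replaced at $n+1$.
\item[(U)] Take $M$ copies of $G_K$, in which $h(t)$ is $\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ at both places assigned to each coordinate~$s$. For each $j$, install at $j+1-M$, in copy number $j\bmod M$, the following model $z_j$. It is replaced at $j+1$. If $s$ is a coordinate of block $n\bmod16$, with $j-15\le n\le j-12$, then the components of $z_j$ at its two places are $\left(\begin{smallmatrix}1&0\\\pm1/D&1\end{smallmatrix}\right)$, where $D=R_{n+11}$. All other components are the identity.
\end{itemize}
The number of factors is $r=31q+M$.

\medskip\noindent\emph{Step 2. For some $c>0$ and all large $t$, some factor has $\delta(h(t)g)\le-c\log|t|$.} Let $R_j\le|t|\le R_{j+1}$. We may assume that $\delta(h(t)g)\ge-\log|t|$ in all factors of kinds (A), (B) and~(C). Consider a plane in block $n\bmod16$, where $j-15\le n\le j$, and let $Z=\max(|X|,|Y|)$. Note that $\log|t|=O(R_{n-1})$. By (A) and \eqref{Loss}, the conclusions of Lem.~\ref{Cubic} hold, with $D=R_{n+11}$ and $1\le w=O(R_n)$.

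If $n=j$, then (B) and (C) give $X\pm Y=O(R_{j-1})$. If $j-11\le n<j$, then (B) gives $X-Y=O(R_{n-1})$, so $Z=O(R_n)$ by \ref{Cubic}(1). In both cases, $Z=O(R_{j-1})$, so $Z<|t|$. Thus the largest coordinate of $t$ belongs to a plane with $j-15\le n\le j-12$. For that plane, $Z\ge R_j>2D$.

Testing with $\xi=(1,0)$, we find that $\exp\delta(h(t)z_j)$ is at most the product of $P_D(X)P_D(Y)$ over the $4q$ planes with $j-15\le n\le j-12$, where
$$P_D(s)=\max\Bigl(\Bigl|1+\frac sD\Bigr|,\frac1D\Bigr)\cdot\max\Bigl(\Bigl|1-\frac sD\Bigr|,\frac1D\Bigr).$$
A plane with $Z\le2D$ contributes at most~$81$. By \ref{Cubic}(2), and because $Z\le R_{j+1}\le R_{n+16}$, a plane with $Z>2D$ contributes at most
$$\frac{3w}{D}\Bigl(\frac{2Z}{D}\Bigr)^2=O\Bigl(\frac{R_nR_{n+16}^2}{R_{n+11}^3}\Bigr)=O\bigl(e^{-\kappa\theta^n}\bigr).$$
There is at least one such plane, so $\delta(h(t)z_j)\le-\kappa\theta^{j-15}+O(1)$. By \eqref{Loss} and \eqref{ChooseM}, copy number $j\bmod M$ in (U) satisfies
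$$\delta(h(t)g)\le-\kappa\theta^{j-15}+8d\,\theta^{j+1-M}+O(1)\le-\frac{\kappa}{2\theta^{16}}\log|t|+O(1).$$

\medskip\noindent\emph{Step 3. Completion of the proof.} Let $L=K_0K$, and let $\G=\Res_{L/\Q}\Sp_{2r}$, with the integral structure given by $\mathcal O_L^{2r}$. This group is almost $\Q$-simple, of $\Q$-rank~$r$. Embed each factor in $\SL_2(L\otimes\R)$, and embed the product of these $r$ groups block-diagonally in~$\G_\R$. The homomorphisms $h$ combine to a homomorphism $h\colon\R^k\to\G_\R$, and the points $g$ combine to a point~$x$. Because of the factors (A), $\log\|h(t)\|$ is comparable to $|t|$ for large $t$, so $H=h(\R^k)$ is a closed copy of~$\R^k$. The lattice of each factor is contained in $\mathcal O_L^{2r}$. So Step~2 gives $\Delta(h(t)x)\ge c'\log|t|$ for large $t$, as desired.
\end{proof}

\section{A remark on the case of equality}\label{EqualitySect}

Suppose $\dim T=\Qrank\G$, where $T$ is a connected subgroup of an $\R$-split torus, and $Tg\Gamma$ is divergent. By \cite{ST}, there is a finite set $\mathcal P$ of maximal parabolic $\Q$-subgroups, such that $\min_{P\in\mathcal P}\|tgv_P\|\to0$ as $t\to\infty$ in~$T$. The second conjecture of \cite[\S1.3]{ST} proposes that $\mathcal P$ can be taken to consist of those that contain a single maximal $\Q$-split torus.

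\begin{prop}
This fails for $\G=\Res_{K/\Q}\SL_3$, where $K$ is totally real of degree~$5$.
\end{prop}

\begin{proof}
Take points $p_i$ ($i\in\Z/5$) of $\mathbb P^2(\Q)$, no three collinear, and let $l_i$ be the line $p_{i+2}p_{i+3}$. For $t\in\R^2$ with argument $\phi$, let $\lambda_i=|t|\cos(\phi-72^\circ i)$. Let the $i$th component of $a(t)\in\G_\R=\SL_3(\R)^5$ act by $e^{-2\lambda_i}$ on $p_i$ and by $e^{\lambda_i}$ on~$l_i$. Put $T=a(\R^2)$ and $g=1$.

The maximal parabolic $\Q$-subgroups correspond to the points and lines of $\mathbb P^2(K)$. Up to a positive constant factor and a bounded error, $-\log\|a(t)v_P\|$ is a sum $\mu_P(t)$ of five terms. For a point $p$, the $i$th term is $2\lambda_i$ if $p=p_i$, is $-\lambda_i$ if $p\in l_i$, and is the minimum of these two otherwise. For a line $l$, it is $-2\lambda_i$ if $l=l_i$, is $\lambda_i$ if $p_i\in l$, and is the minimum of these two otherwise.

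At the unit vector with $\phi=18^\circ$, we have $(\lambda_0,\dots,\lambda_4)=(\alpha,\beta,-\beta,-\alpha,0)$, where $\alpha>\beta>0$. Writing brackets for indicator functions, we obtain
\begin{align*}
\mu_p/3&=\alpha[p=p_0]+\beta[p=p_1]+\beta[p\in p_4p_0]+\alpha[p\in p_0p_1]-\alpha-\beta,\\
\mu_l/3&=\alpha[p_0\in l]+\beta[p_1\in l]+\beta[l=p_4p_0]+\alpha[l=p_0p_1]-\alpha-\beta.
\end{align*}
These are positive exactly for $p_0$ and $p_0p_1$. By symmetry, at $\phi=72^\circ i\pm18^\circ$, they are positive exactly for $p_i$ and $p_ip_{i\pm1}$. Each $\mu_P$ is concave and homogeneous, so, on each of the ten closed sectors between these directions, some $\mu_P$ is positive away from~$0$. Hence the orbit diverges.

The maximal parabolic $\Q$-subgroups containing a maximal $\Q$-split torus correspond to the vertices and sides of a triangle. Suppose they could serve as~$\mathcal P$. Some $p_i$ is not a vertex. The directions $72^\circ i\pm18^\circ$ then force both $p_{i-1}p_i$ and $p_ip_{i+1}$ to be sides, so $p_i$ is a vertex after all.
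\end{proof}

\end{document}
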